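\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\stackrel{s}{\hookrightarrow}}

\title{Unobstructed Hirzebruch surfaces from area and perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{symplectic embeddings, infinite staircases, almost toric fibrations}
\subjclass{53D05}

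\begin{document}

\begin{abstract}
Let $H_b$ be the blowup of $\CP^2$ of size $b$. Magill (arXiv:2204.12460) proved that each sequence in an infinite family of sequences of almost toric mutations converges to a triangle for a suitable $b$, and that $H_b$ then has a full filling by an ellipsoid at its accumulation point. The known arguments compute all of the mutated diagrams in terms of recursive triples of obstructive classes. We give a short proof that uses no such classes. Conservation of area and affine perimeter gives an inequality on one side length which guarantees that the next mutation is possible, and the intermediate value theorem then produces $b$.
\end{abstract}

\maketitle

\section{Introduction}

For $0<b<1$, let $H_b$ be the symplectic blowup of $\CP^2$ in which a line has area $1$ and the exceptional sphere has area $b$. Its {\bf ellipsoid embedding function} is
\[
c_b(z):=\inf\{\lambda \mid E(1,z)\se \lambda H_b\},\qquad z\ge1,
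\]
where $\lambda$ scales the symplectic form and
\[
E(a,h):=\{(\zeta_1,\zeta_2)\in\C^2\mid \pi|\zeta_1|^2/a+\pi|\zeta_2|^2/h<1\}.
\]
Comparing volumes gives $c_b(z)\ge V_b(z):=\sqrt{z/(1-b^2)}$.

When $c_b$ has infinitely many nonsmooth points, it is said to have an {\bf infinite staircase}. McDuff and Schlenk \cite{McS} discovered this phenomenon for the ball, and the staircases of $H_b$ were classified in \cite{BHM,MM,MMW,MPW}. By a theorem of Cristofaro-Gardiner, Holm, Mandini and Pires \cite{CHMP}, the steps can accumulate only at the solution $z=\acc(b)>1$ of
\begin{equation}\label{eq:acc}
z+2+\frac1z=\frac{(3-b)^2}{1-b^2},
\end{equation}
and only if $c_b(\acc(b))=V_b(\acc(b))$. A value of $b$ for which this last equality holds is called {\bf unobstructed}.

We work with the roots $0<A<B$ of $t^2-(3-b)t+(1-b^2)$, whose discriminant $(1+b)^2+4(1-b)^2$ is positive. They are continuous functions of $b$, and \eqref{eq:acc} shows that
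\begin{equation}\label{eq:AB}
A+B=3-b,\qquad AB=1-b^2,\qquad \acc(b)=\frac BA,\qquad V_b(\acc(b))=\frac1A.
\end{equation}
So $b$ is unobstructed if ellipsoids arbitrarily close to $E(A,B)$ embed into $H_b$.

Following \cite{CV,CHMP}, such embeddings can be read off from almost toric base diagrams. The moment polygon of $H_b$ gives a diagram $Q_b=OXVY$, and there are mutations $x,v,y$ at the vertices $X,V,Y$. We recall these in Section~\ref{sec:def}. Words in the mutations act from right to left. Our purpose is to give a new proof of Magill's theorem \cite[Theorem 1.1]{M1}.

\begin{thm}\label{thm:main}
Let $n\ge0$ be an integer and let $w$ be a finite, possibly empty, word in $x$ and $y$. There is a value $b=b(w,n)\in\left(\frac{n+1}{n+2},\frac{n+2}{n+3}\right)$ such that the diagrams
\[
y^kwyv^{n+2}Q_b,\qquad k\ge0,
\]
are all defined and converge, as $k\to\infty$, to the triangle with vertices $(0,0)$, $(A,0)$, $(0,B)$. For this value, $c_b(\acc(b))=V_b(\acc(b))$.
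\end{thm}

The proof in \cite{M1} writes down every diagram in terms of a recursively defined triple of obstructive classes. It checks the formulas through a list of Diophantine identities, and uses results of \cite{BHM,MM,MMW} to locate $b$ and to identify the limit. We instead follow the length $a=|OX|$ of the bottom side, and show three things about the diagrams obtained from $yv^{n+2}Q_b$ by $x$ and $y$ mutations.
\begin{itemize}
\item The mutation $y$ is defined whenever $a\le A$, and it does not change $a$.
\item The mutation $x$ is always defined, and it increases $a$. However, for $b$ near $\frac{n+1}{n+2}$, no word brings $a$ up to $A$.
\item If $a=A$, then repeated $y$-mutations converge to the required triangle.
\end{itemize}
The intermediate value theorem, applied one letter at a time, then gives a $b$ with $a=A$. The only symplectic input is the standard Proposition~\ref{prop:atf}. The proof is completed in Section~\ref{sec:proof}. Section~\ref{sec:values}, which is not needed for the theorem, shows that $b(w,n)$ is unique, so our values are the same as those of \cite{M1}.

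\begin{rmk}[Earlier work]
(i) Magill extended the description by triples to all quadrilaterals obtained from $Q_b$ by mutation in \cite{M2}. The observation that area and perimeter identify the legs of a limiting triangle with $A$ and $B$ is also Magill's; see \cite[Lemma 4.1.6]{M2} and the general theorem of \cite{M3} that a nontrivial triangular limit gives a full filling at the accumulation point. For the existence of the limits in Theorem~\ref{thm:main}, \cite{M3} refers to \cite{M1,M2}. What we add is that the same two invariants, together with one monotone quantity, also prove that the mutations are defined and that $b$ exists.

(ii) The starting computation, Lemma~\ref{lem:start}, is part of \cite[Lemma 2.4]{M1}, and we include its proof. That $x$ is defined because the nodal ray at $X$ has positive slope is noted in \cite[Section 3]{M1}, where the slope is read off from the triples. Infinite sequences of mutations alternating between two nodes were studied earlier by Evans and Urz\'ua \cite{EU}.
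\end{rmk}

\section{Background and Definitions}\label{sec:def}

We refer to \cite{S,E} for almost toric fibrations, and describe here only the plane geometry of their base diagrams. A segment equal to $\ell$ times a primitive integer vector, with $\ell>0$, has {\bf affine length} $\ell$.

\begin{definition}\label{def:Q}
Let $Q=OXVY$ be a convex quadrilateral with sides of rational slope, where $O$ is the origin and $X$, $Y$ lie on the positive horizontal and vertical axes. For $W\in\{X,V,Y\}$, let $\vec f,\vec g$ be the primitive vectors pointing from $W$ along its two sides. The {\bf nodal ray} at $W$ is the ray from $W$ in the direction $\vec f+\vec g$. We call $Q$ a {\bf decorated quadrilateral} if, at each of these three vertices, the shear that fixes $\vec f+\vec g$ and sends $\vec f$ to $-\vec g$ lies in $SL_2(\Z)$.
\end{definition}

Exchanging $\vec f$ and $\vec g$ inverts the shear, and the condition holds when $\vec f,\vec g$ is a lattice basis. Thus the moment polygon of $H_b$, with
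\[
X=(1,0),\qquad V=(b,1-b),\qquad Y=(0,1-b),
\]
is a decorated quadrilateral. We denote it by $Q_b$.

\begin{definition}\label{def:mut}
The mutation $xQ$ is defined if the nodal ray at $X$ meets the interior of the side $VY$. Similarly, $yQ$ is defined if the nodal ray at $Y$ meets the interior of $XV$, and $vQ$ is defined if the nodal ray at $V$ meets the interior of $OX$. In each case the ray, based at $W$ say, cuts off a triangle not containing $O$. The {\bf mutation} applies to this triangle the shear that fixes the ray pointwise and straightens the corner at $W$, and leaves the rest of $Q$ in place.
\end{definition}

The result is again a decorated quadrilateral; see Figure~\ref{fig:mut}. Indeed, one old corner is moved by an integral affine map, and one new corner appears at the far end of the ray. The new corner is straightened by the inverse shear, and it is convex because the triangle is pushed backwards along the ray.

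\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,every node/.style={font=\small}]
\begin{scope}
\fill[gray!25] (1.5,0)--(2.25,0)--(2.55,1.05)--cycle;
\draw[thick] (0,0)--(2.25,0)--(2.55,1.05)--(0,2.75)--cycle;
\draw[dotted,thick] (1.5,0)--(3,0.75)--(2.55,1.05);
\draw[dashed] (1.5,0)--(2.55,1.05);
\node[below left] at (0,0) {$O$};
\node[below] at (1.5,0) {$X$};
\node[below] at (2.35,0) {$X'$};
\node[right] at (3,0.75) {$V$};
\node[above right] at (2.45,1.05) {$V'$};
\node[left] at (0,2.75) {$Y$};
\end{scope}
\begin{scope}[xshift=6.5cm]
\fill[gray!25] (0,2.75)--(0,3.75)--(2.333,0.417)--cycle;
\draw[thick] (0,0)--(1.5,0)--(2.333,0.417)--(0,3.75)--cycle;
\draw[dotted,thick] (2.333,0.417)--(3,0.75)--(0,2.75);
\draw[dashed] (0,2.75)--(2.333,0.417);
\node[below left] at (0,0) {$O$};
\node[below] at (1.5,0) {$X$};
\node[right] at (3,0.75) {$V$};
\node[below right] at (2.25,0.45) {$V'$};
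\node[left] at (0,2.75) {$Y$};
\node[left] at (0,3.75) {$Y'$};
\end{scope}
\end{tikzpicture}
\caption{Sketches of $xQ$ (left) and $yQ$ (right). The nodal ray is dashed. The triangle that it cuts off at $V$ is sheared onto the shaded triangle.}
\label{fig:mut}
\end{figure}

Three nodal trades make $Q_b$ the base diagram of an almost toric fibration on $H_b$. A mutation is a change of branch cut combined with nodal slides, so it does not change the symplectic manifold; see \cite[Section 6]{S} and \cite[Chapter 8]{E}. The mutated diagrams are convex and have no nodal ray at $O$. Hence the embedding result \cite[Proposition 2.27]{CHMP} (Proposition 2.35 in later versions) applies to them, and reads as follows.

\begin{prop}[\cite{CHMP}]\label{prop:atf}
Suppose that $OXVY$ is obtained from $Q_b$ by mutations, with $X=(a,0)$ and $Y=(0,h)$. Then $(1-\eps)E(a,h)\se H_b$ for all $0<\eps<1$.
\end{prop}

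For any decorated quadrilateral we use the notation
\begin{gather*}
X=(a,0),\qquad V=(\xi,\eta),\qquad Y=(0,h),\\
V-X=s(\alpha,\beta),\qquad Y-V=r(-\gamma,\delta),
\end{gather*}
where $(\alpha,\beta)$ and $(-\gamma,\delta)$ are primitive and $a,s,r,h>0$ are the affine lengths of the sides. Thus
\begin{equation}\label{eq:V}
\xi=a+s\alpha=r\gamma,\qquad \eta=s\beta=h-r\delta .
\end{equation}
Since $V$ lies in the open first quadrant, $\beta,\gamma\ge1$. Integral shears preserve affine length and area. So every quadrilateral obtained from $Q_b$ has affine perimeter $3-b$ and area $\frac12(1-b^2)$. Computing the area from the triangles $OXV$ and $OVY$, we get
\begin{equation}\label{eq:cons}
a+s+r+h=A+B,\qquad a\eta+h\xi=AB.
\end{equation}

The nodal rays at $X$ and $Y$ have directions $(\alpha-1,\beta)$ and $(\gamma,-\delta-1)$. The shears that fix these and satisfy $M_X(\alpha,\beta)=(1,0)$ and $M_Y(-\gamma,\delta)=(0,-1)$ are the integer matrices
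\[
M_X=\begin{pmatrix}2-\alpha&(\alpha-1)^2/\beta\\-\beta&\alpha\end{pmatrix},\qquad
M_Y=\begin{pmatrix}-\delta&-\gamma\\(\delta+1)^2/\gamma&\delta+2\end{pmatrix}.
\]
Let primes denote the data after a mutation. Definition~\ref{def:mut} gives
\begin{align}
x:\quad& a'=a+s,&& h'=h,&& r'=r-s',&&(\alpha',\beta')=M_X(-\gamma,\delta),\label{eq:x}\\
y:\quad& a'=a,&& h'=h+r,&& s'=s-r',&&(-\gamma',\delta')=M_Y(\alpha,\beta).\label{eq:y}
\end{align}
Moreover, $x$ does not change $(\gamma,\delta)$, and $y$ does not change $(\alpha,\beta)$.

From now on we fix $n\ge0$ and put
\[
N:=n+2,\qquad e:=1-b,\qquad I:=\left(\tfrac{N-1}{N},\tfrac{N}{N+1}\right).
\]
Then $b\in I$ means $\frac1{N+1}<e<\frac1N$.

\begin{lemma}\label{lem:start}
The quadrilateral $P_b:=yv^NQ_b$ is defined exactly when $b\in I$. It has
\[
a=1-Ne,\qquad h=1+Ne,\qquad (\alpha,\beta)=(2N-1,1),\qquad(\gamma,\delta)=(1,2N+1).
\]
\end{lemma}

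\begin{proof}
We claim that $v^jQ_b$ is defined exactly when $je<1$, and is then the trapezoid with
\[
X=(1-je,0),\qquad V=(1+(j-1)e,\,e),\qquad Y=(0,e).
\]
This holds for $j=0$. The trapezoid has $(\alpha,\beta)=(2j-1,1)$, $(\gamma,\delta)=(1,0)$ and $s=e$. Its nodal ray at $V$ therefore has direction $(-2j,-1)$ and meets the horizontal axis at $1-(j+1)e$. So $v$ is defined exactly when $(j+1)e<1$. In that case this point is the new $X$, and the top side is lengthened by $s=e$. The claim follows by induction.

Now take $j=N$. The nodal ray at $Y$ has direction $(1,-1)$ and meets the horizontal axis at $e$. Hence $y$ is defined exactly when $e>1-Ne$. The stated data follow from \eqref{eq:y}, since $r=1+(N-1)e$ and $M_Y(2N-1,1)=(-1,2N+1)$.
\end{proof}

\section{The Effect of Mutations}\label{sec:mut}

In this section $Q$ is any quadrilateral obtained from $Q_b$ by mutations, so that \eqref{eq:cons} holds.

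\begin{lemma}\label{lem:y}
The mutation $yQ$ is defined if and only if $a(h+r)<AB$. In particular, it is defined if $a\le A$.
\end{lemma}

\begin{proof}
By \eqref{eq:V}, the nodal ray at $Y$ points along $\vec n=r(\gamma,-\delta-1)=(\xi,\eta-h-r)$. Seen from $Y$, the vertices $O,X,V$ occur in counterclockwise order, and the ray lies strictly between $O$ and $V$. So it meets the interior of $XV$ exactly when
\[
\det(X-Y,\vec n)=a(\eta-h-r)+h\xi=AB-a(h+r)
\]
is positive. If $a\le A$, then by \eqref{eq:cons},
\[
a(h+r)<a(A+B-a)=AB-(A-a)(B-a)\le AB.\qedhere
\]
\end{proof}

Call $Q$ {\bf slanted} if $\alpha\ge2$ and $\delta\ge2$. By Lemma~\ref{lem:start}, $P_b$ is slanted.

\begin{lemma}\label{lem:x}
Suppose that $Q$ is slanted. Then:
\begin{itemize}
\item[(i)] $xQ$ is defined;
\item[(ii)] $xQ$ is slanted, and so is $yQ$ if it is defined;
\item[(iii)] neither mutation increases $a+s+\xi$.
\end{itemize}
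\end{lemma}

\begin{proof}
The nodal ray at $X$ has direction $(\alpha-1,\beta)$, which points to the right. It therefore misses the closed side $OY$ and leaves $Q$ through the interior of $VY$. This is (i).

For (ii), the entry $(\alpha-1)^2/\beta$ of $M_X$ is a positive integer. So $x$ fixes $\delta$ and gives
\[
\alpha'=(\alpha-2)\gamma+\frac{(\alpha-1)^2}{\beta}\,\delta\ge\delta\ge2.
\]
The mutation $y$ fixes $\alpha$ and gives $\delta'=\alpha(\delta+1)^2/\gamma+\beta(\delta+2)\ge2$.

For (iii), the mutation $y$ fixes $a$ and $\alpha$ and decreases $s$, so it also decreases $\xi=a+s\alpha$. The mutation $x$ increases $a+s$ by $s'$, and decreases $\xi=r\gamma$ by $s'\gamma\ge s'$.
\end{proof}

\begin{lemma}\label{lem:limit}
Suppose that $Q$ is slanted and $a=A$. Then $y^kQ$ is defined for all $k\ge0$, and its vertices $V$ and $Y$ converge to $(A,0)$ and $(0,B)$ as $k\to\infty$.
\end{lemma}

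\begin{proof}
The mutation $y$ does not change $a$, so Lemma~\ref{lem:y} lets us repeat it indefinitely. It does not change $(\alpha,\beta)$ either. Let $s_k,r_k,h_k$ be the other side lengths of $y^kQ$. Since $h_{k+1}=h_k+r_k$ and $h_k<B$, we have $r_k\to0$. With $a=A$, equations \eqref{eq:V} and \eqref{eq:cons} give
\[
A(s_k+r_k+h_k)=AB=As_k\beta+h_k(A+s_k\alpha).
\]
Hence $Ar_k=s_k\bigl(A(\beta-1)+h_k\alpha\bigr)\ge s_kh_0$, and so $s_k\to0$. Therefore $V=(A,0)+s_k(\alpha,\beta)$ tends to $(A,0)$, and $h_k=B-s_k-r_k$ tends to $B$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

It remains to find a $b$ for which $wP_b$ is defined and has $a=A$. Write $a_w(b)$ for the bottom length of $wP_b$. By Lemma~\ref{lem:start}, \eqref{eq:x} and \eqref{eq:y}, the directions of the sides and nodal rays of $wP_b$ do not depend on $b$. Each new vertex is the intersection of two lines with fixed directions through old vertices. So, wherever $wP_b$ is defined, $a_w(b)$ is given by one affine function of $b$.

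\begin{prop}\label{prop:b}
There is a $b_0\in I$ with the following property. For each word $w$ in $x$ and $y$ there is a $b_w\in I$ with $b_w>b_0$ such that $wP_b$ is defined for all $b\in[b_0,b_w]$, and $a_w\le A$ on this interval with equality at $b_w$.
\end{prop}

\begin{proof}
The polynomial $t^2-(2+e)t+e(2-e)$ has roots $A$ and $B$. Its value at $t=e/2$ is $e(1-\frac54e)$, and its value at $t=e$ is $-e^2$. Hence
\begin{equation}\label{eq:Abound}
e/2<A<e\qquad\text{for }0<e\le\tfrac12.
\end{equation}

We first choose $b_0$. The quadrilateral $P_b$ has $\gamma=1$, so $\xi=r$ and
\[
a+s+\xi=A+B-h=1-(N-1)e.
\]
By Lemma~\ref{lem:x}, whenever $wP_b$ is defined it is slanted, so that $a<\xi$, and
\begin{equation}\label{eq:abound}
2a_w(b)<a+s+\xi\le1-(N-1)e.
\end{equation}
At the left endpoint of $I$ we have $e=1/N$. There the right side of \eqref{eq:abound} equals $e$, which is less than $2A$ by \eqref{eq:Abound}. So for any $b_0\in I$ close enough to this endpoint,
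\begin{equation}\label{eq:left}
a_w(b_0)<A(b_0)\quad\text{for every word $w$ such that $wP_{b_0}$ is defined.}
\end{equation}

We now use induction on the length of $w$. It is enough to find $b_1\in I$, with $b_1>b_0$, such that $wP_b$ is defined on $[b_0,b_1]$ and $a_w(b_1)\ge A(b_1)$. Indeed, by \eqref{eq:left} and the intermediate value theorem, we can then take $b_w$ to be the first zero of $a_w-A$ in $[b_0,b_1]$.

For the empty word, $P_b$ is defined on all of $I$ and $a=1-Ne$. At the right endpoint of $I$ we have $e=1/(N+1)$, so $1-Ne=e>A$ by \eqref{eq:Abound}. Any $b_1\in I$ close enough to this endpoint will do.

Suppose that $b_w$ has been found. Then $b_1=b_w$ works for both $yw$ and $xw$. The quadrilateral $ywP_b$ is defined on $[b_0,b_w]$ by Lemma~\ref{lem:y}, and $a_{yw}=a_w$. The quadrilateral $xwP_b$ is defined on $[b_0,b_w]$ by Lemma~\ref{lem:x}, and $a_{xw}>a_w$.
\end{proof}

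\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $b=b_w$. Then $wyv^{n+2}Q_b=wP_b$ is defined, is slanted, and has $a=A$. By Lemma~\ref{lem:limit}, the diagrams $y^kwyv^{n+2}Q_b$ are all defined and converge to the triangle with vertices $(0,0)$, $(A,0)$, $(0,B)$.

Let $h_k$ be their heights. Proposition~\ref{prop:atf} embeds $(1-\eps)E(A,h_k)$ into $H_b$ for all $k$ and all $0<\eps<1$. Since $h_k\to B$, it follows that $\lambda E(A,B)\se H_b$ for every $0<\lambda<1$. Rescaling and using \eqref{eq:AB}, we obtain
\[
c_b(\acc(b))=c_b(B/A)\le 1/A=V_b(\acc(b)).
\]
The reverse inequality is the volume bound.
\end{proof}

\section{Relation to the Known Values of $b$}\label{sec:values}

In \cite{M1}, the value $b(w,n)$ is defined as a limit of ratios of coefficients of obstructive classes. The next result shows that it coincides with $b_w$.

\begin{prop}
For each $w$ and $n$, there is only one $b$ for which the diagrams $y^kwyv^{n+2}Q_b$ are all defined and converge to a triangle. It is the unique zero in $I$ of $a_w-A$.
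\end{prop}

\begin{proof}
Let $b$ be such a value. Then $b\in I$ by Lemma~\ref{lem:start}. The lengths $h_k$ increase to a finite limit $h_\infty$, so $r_k\to0$, and the lengths $s_k$ decrease to a limit $s_\infty$. If $s_\infty>0$, then $V$ converges to a point above and to the right of $X$, and the limiting polygon has four vertices. Thus $s_\infty=0$, and \eqref{eq:cons} gives $a_w+h_\infty=A+B$ and $a_wh_\infty=AB$. Since $a_w<1<h_\infty$ by \eqref{eq:abound} and Lemma~\ref{lem:start}, we get $a_w(b)=A(b)$.

The function $A=\frac12\bigl(3-b-\sqrt{(1+b)^2+4(1-b)^2}\,\bigr)$ is concave and $a_w$ is affine, so $a_w-A$ is convex. It is negative at $b_0$, which can be taken arbitrarily close to the left endpoint of $I$. Hence it has at most one zero in $I$.
\end{proof}

In particular, $b(yw,n)=b(w,n)$ and $b(xw,n)<b(w,n)$. Each value can be computed by solving the quadratic equation $a_w^2-(3-b)a_w+1-b^2=0$.

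\begin{example}
Let $n=0$. For the empty word, $a_w=2b-1$. The equation is $5b^2-11b+5=0$, and so $b=(11-\sqrt{21})/10\approx0.6417$. The quadrilateral $P_b$ has $s=(2-3b)/4$, so for $w=x$ we get $a_w=(5b-2)/4$. The equation is then $29b^2-88b+44=0$, and $b=(44-2\sqrt{165})/29\approx0.6314$.
\end{example}

\end{document}
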